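\documentclass[leqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newtheorem{theor}{Theorem}[section]
\newtheorem{propo}[theor]{Proposition}
\newtheorem{lemma}[theor]{Lemma}

\newcommand{\op}{\star}
\newcommand{\lag}{\widehat{L}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\D}{\mathcal{D}}
\DeclareMathOperator{\re}{Re}

\begin{document}

\footnotetext{\noindent \emph{2020 Mathematics Subject Classification:} Primary 42C10; Secondary 47D03, 47A30.\\
\emph{Key words and phrases:} Laguerre semigroup, complex hypercontractivity, Epperson region, Gaussian maximizer, Bessel semigroup.}

\title[Laguerre semigroups in complex time]{On contractivity and exact norms of Laguerre semigroups in complex time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For $1<p\le q<\infty$ and all type parameters $\alpha\in[-1/2,\infty)^d$, we determine the complex times at which the Laguerre polynomial semigroup and its modified versions are contractions from $L^p$ to $L^q$. This range of $\alpha$ is optimal. We deduce the exact $L^p\to L^q$ norms of the Laguerre semigroup of convolution type and of the Bessel semigroup. For each of the eight Laguerre semigroups considered by Nowak and Stempak, we also find the sharp range of $\alpha$ for contractivity on a single $L^p$ space in a prescribed sector.
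\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $L$ be a nonnegative self-adjoint operator on $L^2(X,\mu)$. The spectral theorem defines $T_t=\exp(-tL)$ for every complex $t$ with $\re t\ge0$. Put
$$
\|T_t\|_{p\to q}=\sup\big\{\|T_tf\|_q: f\in L^2\cap L^p,\ \|f\|_p\le1\big\}\in[0,\infty].
$$
The classical notion of $L^p$-contractivity requires $\|T_t\|_{p\to p}\le1$ for all real $t>0$ and all $1\le p\le\infty$ simultaneously. Nowak and Stempak \cite{NS} decided which Laguerre semigroups have this property. Here we study the same semigroups for individual exponents $p\le q$ and for complex times.

Let $L_k^\alpha$, $k\ge0$, be the Laguerre polynomials of order $\alpha>-1$. In dimension one, the semigroup $T_t^{\alpha,\op}$ multiplies the $k$th element of an orthogonal basis on $\mathbb R_+=(0,\infty)$ by $e^{-t\lambda_k}$. There are four cases:
\begin{itemize}
\item $\op=\lag$ (\emph{polynomials}): the basis is $L_k^\alpha(x)$, the measure is $dm_\alpha=x^\alpha e^{-x}dx/\Gamma(\alpha+1)$, and $\lambda_k=k$;
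\item $\op=\mathcal L$ (\emph{standard} functions): $x^{\alpha/2}e^{-x/2}L_k^\alpha(x)$, with measure $dx$ and $\lambda_k=k+(\alpha+1)/2$;
\item $\op=\varphi$ (\emph{Hermite type}): $x^{\alpha+1/2}e^{-x^2/2}L_k^\alpha(x^2)$, with measure $dx$ and $\lambda_k=4k+2\alpha+2$;
\item $\op=\ell$ (\emph{convolution type}): $e^{-x^2/2}L_k^\alpha(x^2)$, with measure $d\mu_\alpha=x^{2\alpha+1}dx$ and $\lambda_k=4k+2\alpha+2$.
\end{itemize}
The \emph{modified} semigroups act on the same spaces, by
\begin{align*}
\widetilde T_t^{\alpha,\lag}f&=e^{-t}\sqrt x\;T_t^{\alpha+1,\lag}(f/\sqrt x),&
\widetilde T_t^{\alpha,\mathcal L}&=e^{-t/2}T_t^{\alpha+1,\mathcal L},\\
\widetilde T_t^{\alpha,\ell}f&=e^{-2t}x\;T_t^{\alpha+1,\ell}(f/x),&
\widetilde T_t^{\alpha,\varphi}&=e^{-2t}T_t^{\alpha+1,\varphi}.
\end{align*}
They make sense for $\alpha>-2$, if the normalizing constant in $m_\alpha$ is dropped for $\alpha\le-1$. For $\alpha=(\alpha_1,\ldots,\alpha_d)$, the semigroup $T_t^{\alpha,\op}$ is the tensor product of the $T_t^{\alpha_i,\op}$. Replacing its $j$th factor by the modified one gives $\widetilde T_t^{\alpha,\op,j}$.

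We prove three results. The one closest to \cite{NS} is Theorem \ref{th:sector}. Given $1<p<\infty$, $p\ne2$, and $0\le\theta<\pi/2$, let
\begin{equation}\label{sigma}
\sigma=\frac{|1-2/p|}{\cos\theta}.
\end{equation}
A Laguerre semigroup is contractive on $L^p$ throughout the sector $|\arg t|\le\theta$ if and only if $\sigma\le1$ and $\alpha$ is as in Table \ref{tab}. Taking $\theta=0$ and intersecting over $p$, one obtains the table with $\sigma=1$, which is the main result of \cite{NS}.

\begin{table}[htbp]
\centering
\renewcommand{\arraystretch}{1.6}
\begin{tabular}{|c|c|c|c|}
\hline
 & $\op=\lag,\ \ell$ & $\op=\mathcal L$ & $\op=\varphi$\\ \hline
$T_t^{\alpha,\op}$ & $\alpha_i>-1$ & $\alpha_i\ge0$ & $\alpha_i\in\{-\frac12\}\cup[\frac\sigma2,\infty)$\\ \hline
$\widetilde T_t^{\alpha,\op,j}$ & $\alpha_j\ge-\frac1{1+\sigma}$ & $\alpha_j\ge-1$ & $\alpha_j\in\{-\frac32\}\cup[\frac\sigma2-1,\infty)$\\ \hline
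\end{tabular}
\medskip
\caption{Sharp ranges of $\alpha$ for one exponent and one sector. In the second row, the $\alpha_i$ with $i\neq j$ are as in the first row.}
\label{tab}
\end{table}

Our principal result, Theorem \ref{th:pol}, treats each complex time separately and allows $p<q$. For $1<p\le q<\infty$ let
$$
E_{p,q}=\big\{w\in\mathbb C:\ |p-2-(q-2)w|\le p-q|w|\big\}.
$$
If $\alpha\in[-1/2,\infty)^d$, then $T_t^{\alpha,\lag}$ and $\widetilde T_t^{\alpha,\lag,j}$ are contractions from $L^p$ to $L^q$ when $e^{-t}\in E_{p,q}$, and are unbounded otherwise. Unless $p=q=2$, this statement is false for every other $\alpha\in(-1,\infty)^d$. From it we derive the third result, Theorem \ref{th:conv}: for the same $\alpha$, $p$, $q$ and all $\re t>0$, the norm $\|T_t^{\alpha,\ell}\|_{p\to q}$ is attained at a Gaussian. This replaces the upper bound of \cite{NS} by an exact value.

For the Ornstein--Uhlenbeck semigroup, the corresponding description of the contraction times is due to Beckner \cite{Be}, Weissler \cite{W}, Epperson \cite{E}, Lieb \cite{Li} and Janson \cite{J}. The fact that Gaussian kernels have Gaussian maximizers is proved in \cite{E,Li}. When all $2\alpha_i+2$ are integers, our positive results for $T_t^{\alpha,\lag}$ and $T_t^{\alpha,\ell}$ follow from these theorems by restriction to radial functions. For real $t$ and $\alpha\ge-1/2$, hypercontractivity of $T_t^{\alpha,\lag}$ is classical, see \cite{BGL}; a recent treatment, including its sharpness, is \cite{HZ}. For $p=q$ and $\alpha\ge0$, the set $\{t:e^{-t}\in E_{p,p}\}$ appears in Sasso's study of maximal operators \cite{Sa}, as the closure of the region of holomorphy on $L^p$. The single point $w=1-p$, with $q=p'$, corresponds to the Hausdorff--Young inequality for the Hankel transform; see \cite{F} and Section \ref{sec:comm}. We know of no earlier proof of contractivity in the whole region, or of the exact norms, for general $\alpha$.

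The proof of Theorem \ref{th:pol} adapts Janson's monotone flow \cite{J}, in the analytic form given in \cite{IV,IK}. The new observation is that, for radial functions and radial vector fields, this flow involves only the Gram matrix of two vectors. It can therefore be run in any real dimension $2\alpha+2\ge1$, with Gegenbauer's measure in place of the average over a sphere.

Theorem \ref{th:sector} rests on the familiar combination of dissipativity and Hardy's inequality. For real times and operators of Bessel type, this method was used by Okazawa \cite{O} and by Metafune, Negro and Spina \cite[Section 9.1]{MNS}. For submarkovian semigroups, the sufficiency of $\sigma\le1$ is due to Liskevich and Perelmuter \cite{LP}.

Sections \ref{sec:pol} and \ref{sec:conv} deal with the polynomial and convolution type semigroups. Section \ref{sec:sector}, which is independent of them, establishes Table \ref{tab}. Section \ref{sec:comm} gives the consequences in the Bessel setting.

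We write $p'=p/(p-1)$, and we use three standard facts, for $1<p\le q<\infty$. First, the $L^p\to L^q$ norm of a tensor product is the product of the norms, by Minkowski's integral inequality (cf.\ \cite{Be}). Second, our operators are symmetric for the bilinear pairing, so their $p\to q$ and $q'\to p'$ norms agree. Third, if one of the above bases lies in $L^p$, then its span is dense in $L^2\cap L^p$. Indeed, an annihilating functional gives a measure with a finite exponential moment, all of whose moments vanish.

For $\nu>-1$ we use the entire function
$$
F_\nu(u)=\sum_{k\ge0}\frac{u^k}{k!\,\Gamma(k+\nu+1)}.
$$
It is related to the Bessel functions by $F_\nu(u^2)=u^{-\nu}I_\nu(2u)$ and $F_\nu(-u^2)=u^{-\nu}J_\nu(2u)$. We also need the generating functions \cite[(5.1.9), (5.1.16)]{Sz}
\begin{align}
g_v(x):=(1-v)^{-\nu-1}e^{-xv/(1-v)}&=\sum_{k\ge0}v^kL_k^\nu(x),\qquad |v|<1,\label{gen1}\\
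e^{-\lambda}F_\nu(\lambda x)&=\sum_{k\ge0}\frac{(-\lambda)^kL_k^\nu(x)}{\Gamma(k+\nu+1)},\qquad\lambda\in\mathbb C.\label{gen2}
\end{align}

\section{Laguerre polynomial semigroup}\label{sec:pol}

This section is devoted to the following theorem.

\begin{theor}\label{th:pol}
Let $1<p\le q<\infty$, $\alpha\in(-1,\infty)^d$ and $1\le j\le d$.
\begin{itemize}
\item[(a)] If $\alpha\in[-1/2,\infty)^d$ and $e^{-t}\in E_{p,q}$, then
$$
\|T_t^{\alpha,\lag}\|_{p\to q}=1,\qquad \|\widetilde T_t^{\alpha,\lag,j}\|_{p\to q}\le e^{-\re t/2}.
$$
\item[(b)] If $\re t\ge0$ and $e^{-t}\notin E_{p,q}$, then both norms are infinite.
\item[(c)] If $\alpha_i<-1/2$ for some $i$ and $(p,q)\ne(2,2)$, then both norms are infinite for $e^{-t}=-\min\{p-1,1/(q-1)\}$, although this point belongs to $E_{p,q}$.
\end{itemize}
\end{theor}

By tensorization it suffices to consider $d=1$. To handle both semigroups together, fix $n\in\{0,1\}$ and put $a=\alpha+1$, $\nu=\alpha+n$. Let $\mathcal P_n$ be the space of functions $x^{n/2}g(x)$, where $g$ is a complex polynomial. For any $w\in\mathbb C$ define $S_w$ on $\mathcal P_n$ by
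$$
S_w\big(x^{n/2}L_k^\nu\big)=w^kx^{n/2}L_k^\nu .
$$
With $w=e^{-t}$ we have $T_t^{\alpha,\lag}=S_w$ for $n=0$, and $\widetilde T_t^{\alpha,\lag}=wS_w$ for $n=1$.

Choose $z$ with $z^2=w$, and let $Q_p(\zeta)=|\zeta|^2+(p-2)(\re\zeta)^2$. Since
$$
2\big(Q_p(\zeta)-Q_q(z\zeta)\big)=(p-q|w|)|\zeta|^2+\re\big((p-2-(q-2)w)\zeta^2\big),
$$
we have
\begin{equation}\label{local}
w\in E_{p,q}\iff Q_q(z\zeta)\le Q_p(\zeta)\quad\text{for all }\zeta\in\mathbb C.
\end{equation}
Note also that $|w|\le p/q\le1$ on $E_{p,q}$.

We begin with the tools for part (a), so assume $\alpha\ge-1/2$. Let $\Lambda_\nu=x\partial_x^2+(\nu+1)\partial_x$ and $\Lambda=\Lambda_\alpha$. A function will be called \emph{polynomially bounded} if its modulus is at most a polynomial on its whole domain. Suppose that $h(s,x)$, $h_s$, $h_x$ and $\Lambda h$ are continuous and polynomially bounded on $(0,1)\times\mathbb R_+$. Then
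\begin{equation}\label{heat}
\begin{split}
\frac d{ds}\int h(s,sx)\,dm_\alpha(x)&=\int(h_s+\Lambda h)(s,sx)\,dm_\alpha(x),\\
\frac d{ds}\int h(s,(1-s)x)\,dm_\alpha(x)&=\int(h_s-\Lambda h)(s,(1-s)x)\,dm_\alpha(x).
\end{split}
\end{equation}
To see this, differentiate under the integral sign and use the integration by parts formula $\int xk\,dm_\alpha=\int(ak+xk')\,dm_\alpha$.

On the cone $\mathcal C=\{(x,b,y):x,y\ge0,\ b^2\le4xy\}$ consider the operators
$$
\D_1=x\partial_x^2+b\partial_x\partial_b+y\partial_b^2+a\partial_x,\qquad
\D_2=y\partial_y^2+b\partial_y\partial_b+x\partial_b^2+a\partial_y .
$$
If $2a$ is an integer, these are $\frac14\Delta_u$ and $\frac14\Delta_v$ acting on functions of $(|u|^2,2u\cdot v,|v|^2)$, where $u,v\in\mathbb R^{2a}$.

For $\alpha>-1/2$, let $\Pi$ be the probability measure on $[-1,1]$ proportional to $(1-c^2)^{\alpha-1/2}dc$. For $\alpha=-1/2$, let $\Pi=(\delta_{-1}+\delta_1)/2$. In both cases, for smooth $k$,
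\begin{equation}\label{geg}
(2a-1)\int c\,k(c)\,d\Pi(c)=\int(1-c^2)k'(c)\,d\Pi(c).
\end{equation}
For a function $\Phi(s,x,b,y)$ on $[0,1]\times\mathcal C$ define
$$
M\Phi(s,x,y)=\int\Phi(s,x,2c\sqrt{xy},y)\,d\Pi(c),\qquad
\Gamma_1(\Phi)=x\Phi_x^2+b\Phi_x\Phi_b+y\Phi_b^2 .
$$

\begin{lemma}\label{lem:mean}
Let $\Phi$ be real and smooth near $[0,1]\times\mathcal C$, and suppose that $\Phi$ and all its derivatives are polynomially bounded on that set. Then, for $x,y>0$,
$$
\Lambda_xM\Phi=M\D_1\Phi,\qquad\Lambda_yM\Phi=M\D_2\Phi,\qquad
\sqrt x\,|\partial_xM\Phi|\le M\big(\Gamma_1(\Phi)^{1/2}\big),
$$
where $\Lambda_x$, $\Lambda_y$ denote $\Lambda$ acting in $x$, $y$. Moreover, $\partial_xM\Phi$ and $\partial_yM\Phi$ are polynomially bounded.
\end{lemma}

\begin{proof}
Let $h(x)=\Phi(s,x,b,y)$ with $b=2c\sqrt{xy}$. Then $\sqrt x\,h'=\sqrt x\,\Phi_x+c\sqrt y\,\Phi_b$. The square of this expression is at most $\Gamma_1(\Phi)$, which gives the inequality. Differentiating once more,
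$$
xh''+ah'=\D_1\Phi-y(1-c^2)\Phi_{bb}+\frac{2a-1}2\,c\sqrt{y/x}\;\Phi_b .
$$
The last two terms cancel after integration against $\Pi$, by \eqref{geg} with $k(c)=\Phi_b(s,x,2c\sqrt{xy},y)$. Next, since $\int c\,d\Pi=0$,
$$
\partial_xM\Phi=M\Phi_x+\sqrt{y/x}\int c\,\big[\Phi_b(s,x,2c\sqrt{xy},y)-\Phi_b(s,x,0,y)\big]d\Pi(c).
$$
This is polynomially bounded by the mean value theorem. The assertions in $y$ follow by symmetry.
\end{proof}

Given a polynomial $g$, define the polynomials
$$
G_s=\exp\big((1-s)(1-w)\Lambda_\nu\big)g,\qquad0\le s\le1 .
$$
The exponential series terminates, because $\Lambda_\nu x^k=k(k+\nu)x^{k-1}$. The explicit formula for $L_k^\nu$ reads $L_k^\nu=\frac{(-1)^k}{k!}e^{-\Lambda_\nu}x^k$. Thus for $g=L_k^\nu$ we get $G_0=\frac{(-1)^k}{k!}e^{-w\Lambda_\nu}x^k$, and so $G_0(wy)=w^kL_k^\nu(y)$. By linearity, for any $f=x^{n/2}g\in\mathcal P_n$,
\begin{equation}\label{ends}
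x^{n/2}G_1(x)=f(x),\qquad y^{n/2}G_0(wy)=S_wf(y).
\end{equation}
Now fix $\varepsilon>0$ and put
$$
\tau=x+zb+z^2y,\qquad\rho=x+(\re z)b+|z|^2y,\qquad P=\rho^n|G_s(\tau)|^2+\varepsilon .
$$
The next inequality is the core of the argument.

\begin{lemma}\label{lem:point}
Let $\alpha\ge-1/2$ and $w\in E_{p,q}$. Put $\K=\partial_s+\D_1-\D_2$. Then $\Phi=P^{q/2}$ satisfies the assumptions of Lemma \ref{lem:mean}, and on $[0,1]\times\mathcal C$
$$
\K\Phi\ge\Big(1-\frac pq\Big)\frac{\Gamma_1(\Phi)}{\Phi}.
$$
\end{lemma}

\begin{proof}
Write a given point of $\mathcal C$ as $(|u|^2,2u\cdot v,|v|^2)$ with $u,v\in\mathbb R^2$, and let $\xi=u+zv\in\mathbb C^2$. With the dot denoting the bilinear product, $\tau=\xi\cdot\xi$ and $\rho=\xi\cdot\bar\xi$. In particular $\rho\ge|\tau|$. Hence $P$ is a real polynomial with $P\ge\varepsilon$ on $[0,1]\times\mathcal C$, and the first assertion follows.

At the chosen point set
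$$
\nabla_1A=A_xu+A_bv,\qquad\nabla_2A=A_bu+A_yv,\qquad
[A,B]=\nabla_1A\cdot\nabla_1B-\nabla_2A\cdot\nabla_2B .
$$
Then $\Gamma_1(A)=|\nabla_1A|^2$ for real $A$, and we have the product and chain rules
$$
\K(AB)=A\K B+B\K A+2[A,B],\qquad \K\psi(A)=\psi'(A)\K A+\psi''(A)[A,A].
$$
Directly from the definitions,
$$
\nabla_1\tau=\xi,\qquad\nabla_2\tau=z\xi,\qquad\nabla_1\rho=\re\bar\xi,\qquad\nabla_2\rho=\re(z\bar\xi),
$$
and $\K\tau=a(1-w)$, $\K\rho=a(1-|w|)$. Consequently,
$$
[\tau,\tau]=(1-w)\tau,\qquad[\tau,\bar\tau]=(1-|w|)\rho,\qquad2[\rho,\tau]=(1-w)\rho+(1-|w|)\tau .
$$
Abbreviate $G=G_s(\tau)$ and $G'=G_s'(\tau)$. Since $\partial_sG_s=-(1-w)\Lambda_\nu G_s$ and $\nu+1=a+n$, we obtain $\K G=-n(1-w)G'$. Therefore
$$
\K|G|^2=2(1-|w|)\rho|G'|^2-2n\re\big((1-w)G'\bar G\big).
$$
For $n=1$ the product rule gives
\begin{align*}
\K(\rho|G|^2)&=a(1-|w|)|G|^2+\rho\,\K|G|^2+4\re\big(G'\bar G\,[\rho,\tau]\big)\\
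&=(1-|w|)\big(a|G|^2+2\rho^2|G'|^2+2\re(\tau G'\bar G)\big).
\end{align*}
Define $Z\in\mathbb C^2$ and $\Theta\in\mathbb R$ by
\begin{align*}
Z&=2\bar GG'\xi,&\Theta&=4\rho|G'|^2&&\text{if }n=0,\\
Z&=\bar G\,(G\bar\xi+2\rho G'\xi),&\Theta&=|G|^2+4\rho^2|G'|^2+4\re(\tau G'\bar G)&&\text{if }n=1.
\end{align*}
In both cases $\Theta\ge0$, because $|\tau|\le\rho$, and
\begin{gather*}
\nabla_1P=\re Z,\qquad\nabla_2P=\re(zZ),\qquad|Z|^2=(P-\varepsilon)\Theta,\\
2\K P=(1-|w|)\big(\Theta+n(2a-1)|G|^2\big).
\end{gather*}
As $2a\ge1$ and $|w|\le1$, it follows that $2P\,\K P\ge|Z|^2-|zZ|^2$. Applying \eqref{local} to the coordinates $Z_1,Z_2$, we get
\begin{align*}
\frac4qP^{2-q/2}\,\K\Phi&=2P\,\K P+(q-2)\big(|\re Z|^2-|\re(zZ)|^2\big)\\
&\ge\sum_{i=1}^2\big(Q_q(Z_i)-Q_q(zZ_i)\big)\\
&\ge\sum_{i=1}^2\big(Q_q(Z_i)-Q_p(Z_i)\big)=(q-p)|\re Z|^2 .
\end{align*}
Since $\Gamma_1(\Phi)/\Phi=\frac{q^2}4P^{q/2-2}|\re Z|^2$, the lemma is proved.
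\end{proof}

\begin{propo}\label{pr:suff}
If $\alpha\ge-1/2$ and $w\in E_{p,q}$, then
$$
|w|^{n/2}\|S_wf\|_{L^q(m_\alpha)}\le\|f\|_{L^p(m_\alpha)},\qquad f\in\mathcal P_n .
$$
\end{propo}

\begin{proof}
Let $f=x^{n/2}g$, and let $\Phi$ be as in Lemma \ref{lem:point}. For a function $\Psi$ on $[0,1]\times\mathcal C$ write
$$
\mathcal E\Psi(s,x)=\int M\Psi(s,x,(1-s)y)\,dm_\alpha(y).
$$
This is an average of $\Psi$ with respect to a probability measure. Put
$$
U=\mathcal E\Phi\ge\varepsilon^{q/2},\qquad J(s)=\int U(s,sx)^{p/q}\,dm_\alpha(x).
$$
By Lemma \ref{lem:mean} and the second formula in \eqref{heat}, the functions $U$, $U_s$, $U_x$, $\Lambda U$ are continuous and polynomially bounded, and
$$
U_s+\Lambda U=\mathcal E(\K\Phi).
$$
Lemma \ref{lem:mean} and the Cauchy--Schwarz inequality also give $xU_x^2\le U\,\mathcal E(\Gamma_1(\Phi)/\Phi)$. Hence, by Lemma \ref{lem:point},
$$
(\partial_s+\Lambda)U^{p/q}=\frac pq\,U^{p/q-1}\Big(\mathcal E(\K\Phi)-\Big(1-\frac pq\Big)\frac{xU_x^2}U\Big)\ge0 .
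$$
The first formula in \eqref{heat} now shows that $J'\ge0$ on $(0,1)$. By dominated convergence $J$ is continuous on $[0,1]$, so $J(0)\le J(1)$. In view of \eqref{ends}, this reads
$$
\Big(\int\big(|w|^n|S_wf|^2+\varepsilon\big)^{q/2}dm_\alpha\Big)^{p/q}\le\int\big(|f|^2+\varepsilon\big)^{p/2}dm_\alpha .
$$
It remains to let $\varepsilon\to0$.
\end{proof}

We turn to the negative results. For later use, $w$ is allowed to be any complex number.

\begin{propo}\label{pr:nec}
Let $\alpha>-1$ and $w\in\mathbb C$. Suppose that $\|S_wf\|_{L^q(m_\alpha)}\le C\|f\|_{L^p(m_\alpha)}$ for all $f\in\mathcal P_n$. Then $w\in E_{p,q}$. If in addition $\alpha<-1/2$ and $q>2$, then $w\ne-1/(q-1)$.
\end{propo}

\begin{proof}
Let $f_\lambda(x)=e^{-\lambda}x^{n/2}F_\nu(\lambda x)$. Cauchy's estimate in \eqref{gen1} gives $|L_k^\nu(x)|\le C\delta^{-k}e^{2\delta x}$ for $0<\delta<1/2$. Hence the expansion of $f_\lambda$ given by \eqref{gen2} converges in every $L^r(m_\alpha)$, $r<\infty$. Applying the hypothesis to its partial sums, we find that
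\begin{equation}\label{test}
\|f_{w\lambda}\|_q\le C\|f_\lambda\|_p,\qquad\lambda\in\mathbb C .
\end{equation}

Put $\kappa=-\alpha-1/2$. In the variable $r=\sqrt x$, the measure $m_\alpha$ is a multiple of $r^{-2\kappa}e^{-r^2}dr$. Fix $\zeta$ with $\re\zeta\neq0$ and let $R\to\infty$. Recall that $|I_\nu(u)|\simeq|u|^{-1/2}e^{\re u}$ for large $u$ on any ray in the open right half-plane. Thus
$$
r^n|F_\nu(R^2\zeta^2r^2)|\simeq R^{\kappa-n}r^\kappa e^{2Rr|\re\zeta|},\qquad r\ge1,
$$
while for $r\le1$ the left-hand side is at most $e^{O(R)}$. Complete the square, and use $\int_1^\infty r^\gamma e^{-(r-A)^2}dr\simeq A^\gamma$ as $A\to\infty$. Since $p(\re\zeta)^2-\re(\zeta^2)=Q_p(\zeta)$, the result is
\begin{equation}\label{asym}
\|f_{R^2\zeta^2}\|_p\simeq R^{2\kappa/p'-n}\exp\big(R^2Q_p(\zeta)\big).
\end{equation}
The same holds with $q$ in place of $p$. If $w\ne0$, then \eqref{test} and \eqref{asym} give $Q_q(z\zeta)\le Q_p(\zeta)$ for a dense set of $\zeta$, so $w\in E_{p,q}$ by \eqref{local}. The point $w=0$ always belongs to $E_{p,q}$.

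Now let $\kappa>0$, $q>2$ and $w=-1/(q-1)$. The standard bounds for $J_\nu$ give $|F_\nu(-u^2)|\le C(1+u)^{\kappa-n}$ for $u\ge0$. Therefore, for $R\ge1$,
$$
r^n|F_\nu(-R^2r^2)|\le CR^{\kappa-n}(1+r)^\kappa,\qquad\text{and so}\qquad\|f_{-R^2}\|_p\le CR^{\kappa-n}e^{R^2}.
$$
On the other hand, \eqref{asym} with $\zeta=(q-1)^{-1/2}$ gives $\|f_{-wR^2}\|_q\simeq R^{2\kappa/q'-n}e^{R^2}$. As $2/q'>1$, this contradicts \eqref{test}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:pol}]
Part (a) follows from Proposition \ref{pr:suff}, density, and the fact that $T_t^{\alpha,\lag}$ preserves constants. Part (b) follows from Proposition \ref{pr:nec}.

In (c), the number $w=-\min\{p-1,1/(q-1)\}$ satisfies \eqref{local}, because for $\zeta=\zeta_1+i\zeta_2$
$$
Q_q(z\zeta)=|w|\big(\zeta_1^2+(q-1)\zeta_2^2\big)\le(p-1)\zeta_1^2+\zeta_2^2=Q_p(\zeta).
$$
Neither $w$ nor the norms change when $(p,q)$ is replaced by $(q',p')$, so we may assume $q\ge p'$. Then $q>2$ and $w=-1/(q-1)$, and Proposition \ref{pr:nec} shows that the $i$th tensor factor is unbounded.
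\end{proof}

For $\alpha<-1/2$ we do not determine which part of $E_{p,q}$ consists of contraction times.

\section{Laguerre function semigroup of convolution type}\label{sec:conv}

Write $|\alpha|=\alpha_1+\ldots+\alpha_d$ and $c_\alpha=\prod_{i=1}^d2^{\alpha_i}\Gamma(\alpha_i+1)$. For $\re t>0$ define
\begin{gather*}
\lambda_t=\frac{\lambda\cosh2t+\sinh2t}{\cosh2t+\lambda\sinh2t},\\
N_{p,q}(t)=\sup_{\re\lambda>0}\frac{(p\re\lambda)^{1/p}}{|\cosh2t+\lambda\sinh2t|\,(q\re\lambda_t)^{1/q}} .
\end{gather*}
This quantity depends on neither $\alpha$ nor $d$.

\begin{theor}\label{th:conv}
Let $\alpha\in[-1/2,\infty)^d$, $1<p\le q<\infty$ and $\re t>0$. Then
$$
\|T_t^{\alpha,\ell}\|_{p\to q}=c_\alpha^{1/q-1/p}N_{p,q}(t)^{|\alpha|+d},
$$
and the norm is attained at $\exp(-\lambda\|x\|^2/2)$ for some $\lambda$ with $\re\lambda>0$. Moreover,
$$
\|\widetilde T_t^{\alpha,\ell,j}\|_{p\to q}\le e^{-2\re t}\,\|T_t^{\alpha,\ell}\|_{p\to q},\qquad j=1,\ldots,d.
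$$
\end{theor}

In particular, $T_t^{\alpha,\ell}$ is a contraction on $L^p$ exactly when $N_{p,p}(t)\le1$.

We prove a more general statement, which is a Bessel counterpart of the theorem of Epperson and Lieb. The idea of conjugating a kernel by Gaussians comes from \cite{Be,W,E}. Let $d=1$, $a=\alpha+1$ and $d\omega=x^\alpha dx/\Gamma(a)$. For $n\in\{0,1\}$ put
$$
K_nf(x)=\int_0^\infty e^{-Ax-By}(|D|xy)^{n/2}F_{\alpha+n}(Dxy)f(y)\,y^\alpha dy,
$$
where $A,B,D$ are complex numbers satisfying
\begin{equation}\label{ABD}
\re A\ge0,\qquad\re B\ge0,\qquad D\ne0,\qquad(\re\sqrt D)^2\le\re A\,\re B .
\end{equation}
For $\nu\ge-1/2$, Poisson's integral gives $|F_\nu(u^2)|\le Ce^{2|\re u|}$. So for $\alpha\ge-1/2$ the kernel is polynomially bounded. We consider $K_n$ on bounded functions with exponential decay.

\begin{propo}\label{pr:gauss}
Let $\alpha\ge-1/2$ and $1<p\le q<\infty$, and assume \eqref{ABD}. Put
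$$
\phi(\lambda)=A-\frac D{B+\lambda},\qquad
\mathcal N(\lambda)=\frac{(p\re\lambda)^{1/p}}{|B+\lambda|\,(q\re\phi(\lambda))^{1/q}},\qquad
N=\sup_{\re\lambda>0}\mathcal N(\lambda).
$$
Then, with respect to $\omega$, we have $\|K_1\|_{p\to q}\le\|K_0\|_{p\to q}=N^a$.
\end{propo}

\begin{proof}
Let $\nu=\alpha+n$. Termwise integration gives
\begin{equation}\label{lap}
\int_0^\infty e^{-\beta y}F_\nu(uy)\,y^\nu dy=\beta^{-\nu-1}e^{u/\beta},\qquad\re\beta>0 .
\end{equation}
Thus $K_0e^{-\lambda\,\cdot}=(B+\lambda)^{-a}e^{-\phi(\lambda)\,\cdot}$. Since $\|e^{-\lambda\,\cdot}\|_p=(p\re\lambda)^{-a/p}$, the quotient $\|K_0f\|_q/\|f\|_p$ equals $\mathcal N(\lambda)^a$ for $f=e^{-\lambda\,\cdot}$. Here we use $\re\phi>0$, which is checked below. It remains to show that $\|K_n\|_{p\to q}\le N^a$.

Suppose first that the last inequality in \eqref{ABD} is strict. Then the kernel of $K_n$ with respect to $\omega$ is $O(e^{-c(x+y)})$ for some $c>0$, so $K_n$ is bounded from $L^p$ to $L^q$. For $\re\lambda>0$, the point $1/(B+\lambda)$ lies in the disc whose centre and radius both equal $1/(2\re B)$. Hence
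$$
\re\phi(\lambda)\ge\re A-\frac{\re D+|D|}{2\re B}=\re A-\frac{(\re\sqrt D)^2}{\re B}>0 .
$$
It follows that $\mathcal N(\lambda)\to0$ as $\re\lambda\to0$ or $|\lambda|\to\infty$, so $\mathcal N$ attains its maximum at some $\lambda_0$. Put
$$
\beta=B+\lambda_0,\qquad\lambda_1=\phi(\lambda_0),\qquad r_0=p\re\lambda_0,\qquad r_1=q\re\lambda_1 .
$$
The Wirtinger derivative of $\log\mathcal N$ vanishes at $\lambda_0$, which means that $1/r_0-1/\beta=D/(\beta^2r_1)$. We may therefore define
$$
w=1-\frac{r_0}\beta=\frac{Dr_0}{\beta^2r_1}.
$$
For small $v$ these two expressions give
$$
\beta_v:=\beta+\frac{r_0v}{1-v}=\beta\,\frac{1-wv}{1-v},\qquad
\frac D{\beta_v}=\frac D\beta-\frac{r_1wv}{1-wv}.
$$
So, by \eqref{lap}, the generating function \eqref{gen1} satisfies
$$
\int_0^\infty e^{-Ax-By}F_\nu(Dxy)\,e^{-\lambda_0y}g_v(r_0y)\,y^\nu dy=\beta^{-\nu-1}e^{-\lambda_1x}g_{wv}(r_1x).
$$
Comparing Taylor coefficients at $v=0$, we obtain for every $f\in\mathcal P_n$
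$$
\big|K_n\big(e^{-\lambda_0\,\cdot}f(r_0\,\cdot)\big)(x)\big|=|\beta|^{-a}|w|^{n/2}\,\big|e^{-\lambda_1x}S_wf(r_1x)\big| .
$$
Write $h=e^{-\lambda_0\,\cdot}f(r_0\,\cdot)$. A change of variables gives
\begin{equation}\label{transfer}
\frac{\|K_nh\|_{L^q(\omega)}}{\|h\|_{L^p(\omega)}}=N^a\,\frac{|w|^{n/2}\|S_wf\|_{L^q(m_\alpha)}}{\|f\|_{L^p(m_\alpha)}} .
\end{equation}
Since $K_n$ is bounded and $w\neq0$, Proposition \ref{pr:nec} shows that $w\in E_{p,q}$. Proposition \ref{pr:suff} then bounds \eqref{transfer} by $N^a$. The functions $h$ are dense in $L^p(\omega)$, so $\|K_n\|_{p\to q}\le N^a$.

In the general case, replace $A,B$ by $A+\varepsilon,B+\varepsilon$. This turns $\phi(\lambda)$ into $\varepsilon+\phi(\lambda+\varepsilon)$. Letting $\varepsilon\to0$ we see that $\re\phi\ge0$, and hence $\re\phi>0$ because $\phi$ is an open map. The new function $\mathcal N$ is at most $\mathcal N(\lambda+\varepsilon)\le N$, so the new operators have norm at most $N^a$. For each admissible $f$ their values converge pointwise to $K_nf$, and Fatou's lemma completes the proof.
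\end{proof}

\begin{proof}[Proof of Theorem \ref{th:conv}]
We may take $d=1$. By the Hille--Hardy formula \cite[(5.1.15)]{Sz}, the kernel of $T_t^{\alpha,\ell}$ with respect to $\mu_\alpha$ is
$$
2(2\sinh2t)^{-a}\exp\Big(-\frac12\coth(2t)(r^2+s^2)\Big)F_\alpha\Big(\frac{r^2s^2}{4\sinh^22t}\Big),
$$
with the power continued analytically from $t>0$. In the variable $x=r^2$ the measure $\mu_\alpha$ becomes $\frac12\Gamma(a)\,\omega$. Up to factors of modulus one,
$$
T_t^{\alpha,\ell}=|2\sinh2t|^{-a}K_0,\qquad\widetilde T_t^{\alpha,\ell}=e^{-2t}|2\sinh2t|^{-a}K_1,
$$
where $A=B=\frac12\coth2t$ and $\sqrt D=1/(2\sinh2t)$. The numbers $A\pm\sqrt D$ are $\frac12\coth t$ and $\frac12\tanh t$. Both have positive real part, so \eqref{ABD} holds with strict inequalities. By Proposition \ref{pr:gauss} and its proof, the norm of $T_t^{\alpha,\ell}$ is attained at a Gaussian, and the bound for $\widetilde T_t^{\alpha,\ell}$ holds. The stated value follows from
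\begin{gather*}
\big|T_t^{\alpha,\ell}e^{-\lambda r^2/2}\big|=|\cosh2t+\lambda\sinh2t|^{-a}\big|e^{-\lambda_tr^2/2}\big|,\\
\|e^{-\lambda r^2/2}\|_{L^p(\mu_\alpha)}^p=c_\alpha(p\re\lambda)^{-a}.\qedhere
\end{gather*}
\end{proof}

For real $t$ the kernel is positive, so only $\lambda>0$ matters. When $p=q$, elementary calculus then gives
$$
N_{p,p}(t)=(\cosh2t+\lambda\sinh2t)^{-1/p'}(\cosh2t+\lambda^{-1}\sinh2t)^{-1/p},
$$
where $\lambda$ is the positive root of $(p-1)\lambda^2+(p-2)\lambda\tanh2t=1$. Thus, in our range of $\alpha$, the bound $\|T_t^{\alpha,\ell}\|_{p\to p}\le(\cosh2t)^{-(|\alpha|+d)}$ of \cite{NS} is strict for every $1<p<\infty$.

\section{Sectors of contractivity of the Laguerre semigroups}\label{sec:sector}

We now consider all eight semigroups, with all $\alpha$ for which they were defined in Section \ref{sec:intro}.

\begin{theor}\label{th:sector}
Let $1<p<\infty$, $p\ne2$, $0\le\theta<\pi/2$, and let $\sigma$ be given by \eqref{sigma}. Each of the semigroups $T_t^{\alpha,\op}$, $\widetilde T_t^{\alpha,\op,j}$ is contractive on $L^p$ for all $t$ with $|\arg t|\le\theta$ if and only if $\sigma\le1$ and $\alpha$ lies in the corresponding range of Table \ref{tab}.
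\end{theor}

The one-dimensional semigroups have a common form. Let $\nu=\alpha$ for the original semigroups and $\nu=\alpha+1$ for the modified ones, so that $\nu>-1$. Let
$$
(\epsilon,\beta)=(1,\alpha),\ (0,0),\ (0,-1/2),\ (0,\alpha)\qquad\text{for}\qquad\op=\lag,\ \mathcal L,\ \varphi,\ \ell,
$$
respectively. In this section $n$ denotes the real number $\nu-\beta$. Observe that $n\ge0$ whenever $\nu\ge0$ or $\epsilon=1$. With the measure $d\mu=r^{2\beta+1}e^{-\epsilon r^2}dr$, consider
$$
H=-\frac{d^2}{dr^2}-\Big(\frac{2\beta+1}r-2\epsilon r\Big)\frac d{dr}+V,\qquad
V=\frac{\nu^2-\beta^2}{r^2}+(1-\epsilon)r^2 .
$$
A direct calculation shows that
\begin{equation}\label{conj}
H(r^nu)=r^n\Big(-\frac{(\varpi u')'}\varpi+Wu\Big),\qquad
\varpi=r^{2\nu+1}e^{-\epsilon r^2},\quad W=(1-\epsilon)r^2+2\epsilon n .
\end{equation}
The functions $e_k=r^nL_k^\nu(r^2)e^{-(1-\epsilon)r^2/2}$ form an orthogonal basis of $L^2(\mu)$. They are eigenfunctions of $H$, with eigenvalues $4k+2\nu+2$ if $\epsilon=0$, and $4k+2n$ if $\epsilon=1$. We regard $H$ as the nonnegative self-adjoint operator determined by this basis.

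For $\op=\lag,\mathcal L$, in the variable $r=\sqrt x$, the original and modified semigroups are $e^{-tH/4}$ and $e^{-t(H+2)/4}$. For $\op=\varphi,\ell$, with $r=x$, they are $e^{-tH}$ and $e^{-t(H+2)}$.

\begin{lemma}\label{lem:sector}
Let $p>2$. Consider the condition
\begin{equation}\label{cond}
\sigma\le1,\qquad\text{and}\qquad\nu=\beta\ \text{ or }\ \nu\ge\sigma|\beta| .
\end{equation}
If it holds, then $\|e^{-tH}\|_{p\to p}\le1$ for $|\arg t|\le\theta$. Conversely, if $\|e^{-tH}\|_{p\to p}\le e^{C|t|}$ in this sector for some $C\ge0$, then \eqref{cond} holds.
\end{lemma}

\begin{proof}
For smooth $f$ put $f^*=\bar f|f|^{p-2}$ and $v=|f|^{p/2}$. Where $f\ne0$, write $f'/f=X+iY$. Then
$$
f'(f^*)'=v^2\big((p-1)X^2+Y^2+i(p-2)XY\big),\qquad v'=\frac p2Xv .
$$
Let $|\psi|\le\theta$, $\sigma_\psi=(1-2/p)/\cos\psi$ and $k_\psi=\frac12(p-2)\tan\psi$. Integrate by parts and complete the square, using $p-1-k_\psi^2=\frac{p^2}4(1-\sigma_\psi^2)$. Provided the boundary terms vanish, we get
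\begin{equation}\label{form}
\frac1{\cos\psi}\re\Big(e^{i\psi}\!\int Hf\,f^*d\mu\Big)
=\int\Big((1-\sigma_\psi^2)(v')^2+Vv^2+(Y-k_\psi X)^2v^2\Big)d\mu .
\end{equation}

Assume \eqref{cond}, and let $f$ be a finite linear combination of the $e_k$. Either $n=0$, or $n>0$ and $\nu\ge0$. In the first case the boundary term at $0$ is $O(r^{2\nu+2})$. In the second it is $O(r^\gamma)$, where
$$
\gamma:=np+2\beta=2\nu+n(p-2)>0 .
$$
So $f\in L^p(\mu)$ and \eqref{form} applies. Its right-hand side is clearly nonnegative if $\nu^2\ge\beta^2$. Otherwise $n>0$ and $\beta<0$. Since $v^2r^{2\beta}=O(r^\gamma)$, integration by parts then gives the Hardy inequality
$$
0\le\int\Big(v'+\frac{\beta v}r\Big)^2d\mu
=\int\Big((v')^2-\frac{\beta^2v^2}{r^2}+2\epsilon\beta v^2\Big)d\mu
\le\int\Big((v')^2-\frac{\beta^2v^2}{r^2}\Big)d\mu .
$$
As $\sigma_\psi\le\sigma\le1$, the right-hand side of \eqref{form} is at least $(\nu^2-\sigma^2\beta^2)\int v^2r^{-2}d\mu\ge0$. Now $f_s=\exp(-se^{i\psi}H)f$ stays in a finite-dimensional span of the $e_k$, and
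$$
\frac d{ds}\|f_s\|_p^p=-p\re\Big(e^{i\psi}\!\int Hf_s\,f_s^*\,d\mu\Big)\le0 .
$$
Contractivity follows by density.

For the converse we use $f=r^nu$, where $u$ is smooth, compactly supported in $[0,\infty)$, and constant near $0$. Integrating \eqref{conj} by parts against the $e_k$ shows that $f$ belongs to the domain of $H$. Suppose also that $f\in L^p$ and $f^*\in L^2$. Differentiating the inequality $\re\int f_sf^*d\mu\le e^{Cs}\|f\|_p^p$ at $s=0$, we get
\begin{equation}\label{diss}
\re\Big(e^{i\psi}\!\int Hf\,f^*d\mu\Big)\ge-C\|f\|_p^p,\qquad|\psi|\le\theta .
\end{equation}

Let $\chi(s)=\exp(-1/(1-s^2))$ for $|s|<1$, and $\chi=0$ elsewhere. For $R>0$ put $v_R(r)=r^{-\beta}\chi(R^{-1}\log r)$. Take $\psi=\theta$ and
$$
f(r)=v_R(r/\delta)^{2(1+ik_\theta)/p}\in C_c^\infty(\mathbb R_+).
$$
For this $f$ the last term in \eqref{form} vanishes. Divide \eqref{diss} by $\delta^{2\beta}\cos\theta$ and let $\delta\to0$. This gives
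\begin{align*}
0&\le\int_0^\infty\Big((1-\sigma^2)(v_R')^2+(\nu^2-\beta^2)\frac{v_R^2}{r^2}\Big)r^{2\beta+1}dr\\
&=\frac{1-\sigma^2}R\int(\chi')^2+R(\nu^2-\sigma^2\beta^2)\int\chi^2 .
\end{align*}
Letting $R\to0$ and $R\to\infty$, we find that $\sigma\le1$ and $|\nu|\ge\sigma|\beta|$.

It remains to exclude the case $\nu<0$, $n\ne0$. By interpolation with $L^2$, the hypothesis persists when $p$ is decreased towards $2$. We may therefore assume that
$$
-2<\gamma=2\nu+n(p-2)<0,\qquad2\nu+2n(p-2)>-2 .
$$
Then all functions $f=r^nu$ as above satisfy $f\in L^p$ and $f^*\in L^2$. For $u\ge0$, \eqref{conj} gives
$$
\int Hf\,f^*d\mu=\int_0^\infty\Big((p-1)u^{p-2}(u')^2+n(p-2)\frac{u^{p-1}u'}r+Wu^p\Big)r^{\gamma+1}e^{-\epsilon r^2}dr .
$$
Take $u(r)=u_0(r)+\eta h(r/\delta)$. Here $u_0\ge0$ is a fixed cutoff function equal to $1$ on $[0,1]$, the function $h\in C_c^\infty(0,1)$ is nonnegative and nonzero, and $\eta$ is a small real number. As $\delta\to0$, the last integral equals $\delta^\gamma(I(\eta)+o(1))$, where
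\begin{align*}
I(\eta)&=\eta\,n(p-2)\int_0^1h'r^\gamma dr+O(\eta^2)\\
&=-\eta\,n(p-2)\gamma\int_0^1h\,r^{\gamma-1}dr+O(\eta^2).
\end{align*}
Fix $\eta$ with $I(\eta)<0$. Then $\int Hf\,f^*d\mu\to-\infty$ while $\|f\|_p$ stays bounded. This contradicts \eqref{diss} with $\psi=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:sector}]
By duality we may assume $p>2$. Inserting the values of $\nu$ and $\beta$ into \eqref{cond} gives the entries of Table \ref{tab}. For example, when $\sigma\le1$, the inequality $\alpha+1\ge\sigma|\alpha|$ is equivalent to $\alpha\ge-1/(1+\sigma)$. Sufficiency now follows from Lemma \ref{lem:sector} by tensorization.

Conversely, by duality and interpolation, the $L^p$ norm of each one-dimensional factor is at least its $L^2$ norm, and hence at least $e^{-C|t|}$ for some $C$. If the tensor product is contractive in the sector, each factor therefore has norm at most $e^{C(d-1)|t|}$ there. By Lemma \ref{lem:sector}, every factor satisfies \eqref{cond}.
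\end{proof}

\section{Comments on Bessel semigroups}\label{sec:comm}

Proposition \ref{pr:gauss} allows equality in \eqref{ABD}, and so it covers two further operators on $L^p(\mu_\alpha)$. We take $d=1$; higher dimensions follow by tensorization. The Bessel semigroup, generated by $\frac{d^2}{dr^2}+\frac{2\alpha+1}r\frac d{dr}$, and the modified Hankel transform are given by
\begin{align*}
T_t^{\alpha,\Psi}f(r)&=\frac1{2t}\int_0^\infty(rs)^{-\alpha}e^{-(r^2+s^2)/(4t)}I_\alpha\Big(\frac{rs}{2t}\Big)f(s)\,d\mu_\alpha(s),\\
h_\alpha f(r)&=\int_0^\infty(rs)^{-\alpha}J_\alpha(rs)f(s)\,d\mu_\alpha(s).
\end{align*}

\begin{propo}\label{pr:bessel}
Let $\alpha\ge-1/2$. For $1<p\le q<\infty$ and $\re t>0$,
$$
\|T_t^{\alpha,\Psi}\|_{p\to q}=c_\alpha^{1/q-1/p}
\Bigg(\sup_{\re\lambda>0}\frac{(p\re\lambda)^{1/p}}{|1+2t\lambda|\,\big(q\re\frac\lambda{1+2t\lambda}\big)^{1/q}}\Bigg)^{\alpha+1}.
$$
For $1<p\le2$,
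\begin{equation}\label{HY}
\|h_\alpha\|_{p\to p'}=c_\alpha^{1/p'-1/p}\bigg(\frac{p^{1/p}}{(p')^{1/p'}}\bigg)^{\alpha+1}.
\end{equation}
\end{propo}

\begin{proof}
In the variable $x=r^2$ both operators are multiples of $K_0$. For the first, $A=B=\sqrt D=1/(4t)$. For the second, $A=B=0$ and $D=-1/4$. By Proposition \ref{pr:gauss}, their norms can be computed on the Gaussians $e^{-\lambda r^2/2}$, $\re\lambda>0$. By \eqref{lap}, the images of such a Gaussian are
$$
(1+2t\lambda)^{-\alpha-1}\exp\Big(-\frac{\lambda r^2}{2(1+2t\lambda)}\Big)\qquad\text{and}\qquad
\lambda^{-\alpha-1}\exp\Big(-\frac{r^2}{2\lambda}\Big),
$$
respectively. This gives the first formula. For $h_\alpha$, the quotient of norms is the right-hand side of \eqref{HY} times $(\re\lambda/|\lambda|)^{(\alpha+1)(1/p-1/p')}$. This factor is at most $1$, with equality for real $\lambda$.
\end{proof}

When $2\alpha+2$ is an integer, \eqref{HY} is the Babenko--Beckner inequality \cite{Be} for radial functions. Babenko's inequality for the Bessel operator is the subject of Fitouhi's note \cite{F}. We have not been able to consult that note, and we claim no priority for \eqref{HY}.

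\end{document}
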